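\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{The ordinal rank of a positive braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid monoid; braid ordering; well-ordering; alternating normal form; ordinal}
\subjclass{20F36, 20F60, 03E10}

\begin{abstract}
The Dehornoy ordering well-orders the positive braids, so each of them has an ordinal rank. A closed formula for the rank was known for three strands. We give one for any number of strands: the coefficients of the Cantor normal form of the rank are the exponents of the alternating normal form, each decreased by $0$, $1$ or~$2$ according to an explicit divisibility test. It follows that the rank can be computed in time polynomial in both the length and the number of strands. For each fixed~$n$, we deduce that the isomorphism between $B_n^+$ and $\om^{\om^{n-2}}$ can be computed in polynomial time in both directions.
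\end{abstract}

\maketitle

The purpose of this paper is to determine the position of an arbitrary positive braid in the standard well-ordering of braids.

The braid groups carry a left-invariant linear ordering, constructed by Dehornoy~\cite{D94}. Laver~\cite{Lav} proved that it well-orders the monoid~$B_\infty^+$ of positive braids, and Burckel~\cite{B97} proved that $B_n^+$ has order type~$\om^{\om^{n-2}}$. A positive braid~$x$ is therefore specified by one ordinal, its \emph{rank}~$\rk(x)$, the order type of the set of positive braids smaller than~$x$. Ranks underlie the unprovability results of~\cite{CDW}, and they have recently been attached to bridge positions of links~\cite{Oza}.

Comparing two braids is easy. Dehornoy's alternating normal form~\cite{D08}, which coincides with Burckel's, encodes a braid by a family of exponents, and braids are compared lexicographically. Computing a rank is a different matter, because one must measure the families of exponents that do \emph{not} occur. On three strands the constraints are lower bounds on the individual exponents, and this gives a closed formula~\cite{D08}. From four strands on, the constraint on an exponent depends on the preceding ones. Here the available result is a recursive procedure due to Burckel~\cite{B99}; see~\cite[Section~2]{D16} for a discussion of the problem, and~\cite{Ito} for related normal forms. We know of no closed formula for $n \ge 4$, and of no complexity bound for computing the rank.

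We obtain both. The exponents of~$x$ are naturally indexed by ordinals~$\g < \om^\om$. Writing them~$e_\g(x)$, we prove
$$\rk(x) = \sum_\g \om^\g \cdot \bigl(e_\g(x) - m_\g(x)\bigr),$$
where $\g$ runs in decreasing order and $m_\g(x) \in \{0, 1, 2\}$ is determined by an explicit test (Proposition~\ref{P:Main}). On four strands the test reduces to a table with four rows (Table~\ref{T:Four}). We deduce that

- $(i)$ the rank of a positive $n$-strand braid word of length~$\ell$ can be computed in time polynomial in $n$ and~$\ell$ (Proposition~\ref{P:Time}), and

- $(ii)$ for each fixed~$n$, the $n$-strand braid with a prescribed rank can be computed in polynomial time (Proposition~\ref{P:Inverse}).

\noindent The bound we prove in~$(ii)$ is not polynomial in~$n$.

The proof does not enumerate the missing families of exponents. We cut the ordering into intervals, and show that each of them is a final segment of a left translate of one fixed initial segment of~$B_\infty^+$. That initial segment has an order type of the form~$\om^\g$, so the interval is either empty or of type~$\om^\g$. It then remains to recognize the empty intervals, and one test word is enough for that.

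Section~\ref{S:Back} recalls the results we use and describes the alternating normal form in terms of ordinals. The intervals are measured in Section~\ref{S:Int}. In Section~\ref{S:Test} we decide which of them are empty and establish the formula. Section~\ref{S:Comp} deals with complexity.

\section{Background and preliminary results}
\label{S:Back}

\subsection{Divisibility}

The monoid $B_n^+$ is generated by $\s_1, \dots, \s_{n-1}$, subject to $\s_i\s_j = \s_j\s_i$ for $|i-j| \ge 2$ and $\s_i\s_j\s_i = \s_j\s_i\s_j$ for $|i-j| = 1$. We write $B_\infty^+$ for the union of these monoids, and $\phi_n$ for the automorphism $\s_i \mapsto \s_{n-i}$ of~$B_n^+$.

\emph{Divisibility is always on the right}: $y$ divides~$x$ if $x = zy$ holds for some positive~$z$. An index~$j$ is a \emph{descent} of~$x$ if $\s_j$ divides~$x$. The monoid is cancellative, and any two elements have a least common left multiple, called their lcm. Whether $\s_j$ divides a given positive word, and the quotient if it does, can be computed in time polynomial in the length and in~$n$. See~\cite[Chapter~9]{Eps} for these facts.

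For a set~$J$ of indices, $M_J$ denotes the submonoid generated by the~$\s_j$ with $j \in J$.

\begin{lemm}[{\cite[Section~1]{D08}}] \label{L:Tail}
Every positive braid~$x$ has a unique decomposition $x = vy$ such that $y$ lies in~$M_J$ and $v$ has no descent in~$J$. Every divisor of~$x$ that lies in~$M_J$ divides~$y$.
\end{lemm}

We call $y$ the \emph{$J$-tail} of~$x$.

\subsection{The braid ordering}

For braids $x, y$, the relation $x < y$ means that $x^{-1}y$ has an expression in which the generator of highest index occurs only positively. This is a linear ordering, invariant under left multiplication~\cite{D94, DDRW}. We need two further results about it.

\begin{prop}[Laver \cite{Lav}] \label{P:Laver}
One has $x < \s_i x$ for all $x$ and~$i$. Hence, if a positive word~$w$ is obtained from a positive word~$w'$ by deleting letters, then $w \le w'$ holds for the braids they represent.
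\end{prop}

For $n \ge 3$, the \emph{splitting} of a nontrivial $x \in B_n^+$ is the sequence $(x_p, \dots, x_1)$ in~$B_{n-1}^+$ such that
$$x = \phi_n^{p-1}(x_p) \cdots \phi_n(x_2)\, x_1$$
is obtained by removing alternately the $\{1, \dots, n-2\}$-tail and the $\{2, \dots, n-1\}$-tail until nothing is left. All entries other than~$x_1$ are nontrivial, so $p-1$ is at most the length of~$x$. We put $x_r = 1$ for $r > p$.

\begin{prop}[Dehornoy {\cite[Theorem~A]{D08}}, based on Burckel~\cite{B97}] \label{P:Split}
Let $x, y$ be distinct elements of~$B_n^+$, and let $r$ be the greatest index with $x_r \ne y_r$. Then $x < y$ holds if and only if $x_r < y_r$ does.
\end{prop}

\subsection{Addresses and blocks}

Iterating the splitting down to two strands produces nested sequences of exponents. It is convenient to index them by a single ordinal.

\begin{defi}
An \emph{address} is an ordinal $\g < \om^\om$. We put $i(0) = 1$ and, for $\g = \om^a \cdot k + \g'$ with $k \ge 1$ and $\g' < \om^a$,
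$$i(\g) = \begin{cases} i(\g') & \text{if $k$ is even,}\\ a + 3 - i(\g') & \text{if $k$ is odd.}\end{cases}$$
We write $s_\g$ for~$\s_{i(\g)}$. An \emph{$a$-block} is an interval $[\beta, \beta + \om^a)$ such that all exponents in the Cantor normal form of~$\beta$ are at least~$a$. Its \emph{alphabet} is its image under~$i$, and its \emph{foot} is~$i(\beta)$.
\end{defi}

Thus $i$ takes the values $1, 2, 1, 2, \dots$ on $[0, \om)$, the values $3, 2, 3, 2, \dots$ on $[\om, \om \cdot 2)$, and so on.

\begin{lemm} \label{L:Blocks}
$(i)$ The alphabet of an $a$-block consists of $a+1$ consecutive integers, and the foot is one of its ends. For $a \ge 1$, each of these integers is taken cofinally in the block.

$(ii)$ Let $K$ be an $a$-block with alphabet~$J$, and let $K'$ be the $b$-block that begins where $K$ ends, with $b \le a$. Then the foot of~$K'$ lies outside~$J$ and is adjacent to an end of~$J$. For $a \ge 1$, that end is not the foot of~$K$. The rest of the alphabet of~$K'$ lies in~$J$.
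\end{lemm}

\begin{proof}
By induction on the number of terms of~$\beta$, the map $\g' \mapsto i(\beta + \g')$ on $[0, \om^a)$ is the composition of~$i$ with an isometry of~$\mathbb{Z}$. So we may reason in initial blocks. The $a$-blocks of $[0, \om^{a+1})$ have alternately the alphabet $\{1, \dots, a+1\}$ with foot~$1$, and the alphabet $\{2, \dots, a+2\}$ with foot~$a+2$. This gives $(i)$ by induction on~$a$, and $(ii)$ for $b = a$. For $b < a$, the block~$K'$ begins the $a$-block that follows~$K$, and its alphabet consists of the $b+1$ indices of that $a$-block closest to the foot.
\end{proof}

The following notation is used throughout. Write an address as $\g = \om^{a_m} + \dots + \om^{a_1}$ with $a_m \ge \dots \ge a_1$, and put $|\g| = m$. Then $[0, \g)$ is partitioned into blocks $K_1, \dots, K_m$, where $K_q$ is an $a_q$-block and $K_1$ is the highest one. We call them \emph{the blocks of~$\g$}. Their alphabets are denoted $J_1, \dots, J_m$ and their feet $t_1, \dots, t_m$, and we put $t_0 = i(\g)$. Lemma~\ref{L:Blocks} gives
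\begin{equation} \label{E:Blocks}
t_{q-1} \notin J_q \text{ \ for } q \ge 1,
\qquad
J_{q-1} \setminus \{t_{q-1}\} \subseteq J_q \text{ \ for } q \ge 2.
\end{equation}
Moreover $t_{q-1}$ is adjacent to an end of~$J_q$, which we call its \emph{head}. The head and the foot are the two ends of~$J_q$, and they coincide only if $J_q$ is a singleton.

\subsection{Exponents and remainders}

\begin{defi}
Let $x$ be a positive braid. Put $x^{(0)} = x$. Given~$x^{(\g)}$, let $e_\g(x)$ be the greatest~$e$ such that $s_\g^e$ divides~$x^{(\g)}$, and define $x^{(\g+1)}$ by
$$x^{(\g)} = x^{(\g+1)} s_\g^{e_\g(x)}.$$
For a limit ordinal~$\g$, let $x^{(\g)}$ be the eventual value of~$x^{(\beta)}$ for $\beta < \g$; it exists because lengths do not increase. We call $e_\g(x)$ the \emph{exponent} and $x^{(\g)}$ the \emph{remainder} of~$x$ at~$\g$.
\end{defi}

After running through a block with alphabet~$J$, the remainder has no descent in~$J$, by Lemma~\ref{L:Blocks}$(i)$. So running through the block removes exactly the $J$-tail. In particular, $x \in B_n^+$ has remainder~$1$ at~$\om^{n-2}$. Hence $x^{(\g)}$ is the product of the $s_\beta^{e_\beta(x)}$ for $\beta \ge \g$, taken in decreasing order. For $\g = 0$, this product is the alternating normal form of~\cite{D08}.

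\begin{lemm} \label{L:Lex}
Let $x, y$ be distinct positive braids, and let $\g$ be the greatest address with $e_\g(x) \ne e_\g(y)$. Then $x < y$ holds if and only if $e_\g(x) < e_\g(y)$ does.
\end{lemm}

\begin{proof}
We use induction on~$n$, with $x, y \in B_n^+$. The case $n = 2$ is clear. For $n \ge 3$, running through the $r$th $(n-3)$-block removes $\phi_n^{r-1}(x_r)$ from~$x$. By Lemma~\ref{L:Tail}, the exponents of~$x$ in this block are those of~$x_r$. So the result follows from Proposition~\ref{P:Split}.
\end{proof}

\begin{lemm} \label{L:Crit}
$(i)$ One has $x^{(\g)} = v$ if and only if $x$ can be written $v y_1 \cdots y_m$, with $y_q \in M_{J_q}$, in such a way that $v y_1 \cdots y_{q-1}$ has no descent in~$J_q$ for $1 \le q \le m$.

$(ii)$ If $w, v, z$ are positive braids and $(wz)^{(\g)} = wv$ holds, then so does $z^{(\g)} = v$.
\end{lemm}

\begin{proof}
The remainder $x^{(\g)}$ is obtained by removing successively the tails for $J_m, \dots, J_1$, so $(i)$ follows from Lemma~\ref{L:Tail}. For~$(ii)$, write $wz = wv y_1 \cdots y_m$ as in~$(i)$. Then we have $z = v y_1 \cdots y_m$, and a descent of $v y_1 \cdots y_{q-1}$ is also a descent of $wv y_1 \cdots y_{q-1}$.
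\end{proof}

\section{Cutting the ordering into intervals}
\label{S:Int}

We now group the positive braids according to their remainder at a given address, and compute the order types of the resulting sets.

\begin{defi}
For an address~$\g$ and a positive braid~$v$, we put
$$F_\g(v) = \{x \in B_\infty^+ \,;\, x^{(\g)} = v\}, \qquad T_\g = F_\g(1).$$
We say that $v$ is \emph{$\g$-viable} if $F_\g(v)$ is nonempty.
\end{defi}

The elements of~$F_\g(v)$ have the same exponents at all addresses $\ge \g$. By Lemma~\ref{L:Lex}, each $F_\g(v)$ is an interval and $T_\g$ is an initial segment. For $\g = \om^{r-2}$, the nonempty intervals are the positive parts of the left cosets of~$B_r$. Dehornoy~\cite{D07} uses these cosets to cut the divisors of a power of the fundamental braid into translated intervals.

\subsection{Zigzags}

Call a positive word \emph{stiff} if consecutive letters have equal or adjacent indices and there is no factor $\s_j\s_{j\pm1}\s_j$. No braid relation applies to a stiff word. So it is the only positive expression of its braid, and the divisors of that braid are given by its suffixes.

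\begin{defi} \label{D:Zigzag}
Let $\g$ be an address and $N \ge 1$. If $J_q$ is a singleton, we put $z_{q,N} = \s_{t_q}^{2N}$. Otherwise, we walk through~$J_q$ in unit steps from the head to the foot, then $N$ times to the head and back, and $z_{q,N}$ is the product of the $\s_j^2$ for the successive positions~$j$. We put
$$Z_{\g,N} = z_{1,N} \cdots z_{m,N}, \qquad Z_\g = Z_{\g,1}.$$
\end{defi}

For instance, $Z_2 = \s_2^2\s_1^2$ and $Z_\om = \s_2^2\s_1^2\s_2^2\s_1^2$. For every $e \ge 0$, the word $s_\g^e Z_{\g,N}$ is stiff. Its prefix preceding $z_{q,N}$ is empty or has the single descent~$t_{q-1}$. So \eqref{E:Blocks} and Lemma~\ref{L:Crit}$(i)$ give
\begin{equation} \label{E:Zigzag}
(s_\g^e Z_{\g,N})^{(\g)} = s_\g^e.
\end{equation}

\begin{lemm} \label{L:Initial}
One has $T_\g = M_{J_1} \cdots M_{J_m}$, and every $y \in T_\g$ satisfies $y \le Z_{\g,N}$ for $N$ large enough. In particular, $T_\g$ contains every product $s_{\beta_1} \cdots s_{\beta_k}$ with $\g > \beta_1 \ge \dots \ge \beta_k$.
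\end{lemm}

\begin{proof}
Lemma~\ref{L:Crit}$(i)$ gives $T_\g \subseteq M_{J_1} \cdots M_{J_m}$. Conversely, let $y = y_1 \cdots y_m$ with $y_q \in M_{J_q}$. For $N$ large, a word for~$y_q$ can be obtained from~$z_{q,N}$ by deleting letters. Proposition~\ref{P:Laver} then gives $y \le Z_{\g,N}$. By~\eqref{E:Zigzag}, the latter braid lies in the initial segment~$T_\g$, and hence so does~$y$.
\end{proof}

\subsection{The order type of an interval}

By Lemmas~\ref{L:Crit} and~\ref{L:Initial}, the set $F_\g(v)$ is included in the translate~$vT_\g$. The inclusion is usually strict, but only an initial part of the translate is lost.

\begin{prop} \label{P:Final}
The set $F_\g(v)$ is a final segment of~$vT_\g$.
\end{prop}

\begin{proof}
Assume $x \in F_\g(v)$, and $x' = vy' > x$ with $y' \in T_\g$. It is enough to show that $x$ and~$x'$ have the same exponents at all addresses $\ge \g$.

Suppose not, and let $\delta \ge \g$ be the greatest address where they differ. By Lemma~\ref{L:Lex}, we have $e_\delta(x') = e_\delta(x) + k$ with $k \ge 1$. Putting $w = x^{(\delta)}$, we obtain $x'^{(\delta)} = w s_\delta^k$.

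On the other hand, we have $v = wv'$, where $v'$ is a product of letters~$s_\beta$ whose addresses are nonincreasing and lie in $[\g, \delta)$. The normal form of~$y'$ is such a product with addresses below~$\g$. So $v'y'$ lies in~$T_\delta$ by Lemma~\ref{L:Initial}. But $x' = w \cdot v'y'$ holds, so Lemma~\ref{L:Crit}$(ii)$ gives $(v'y')^{(\delta)} = s_\delta^k \ne 1$, a contradiction.
\end{proof}

\begin{coro} \label{C:Type}
If $v$ is $\g$-viable, then $F_\g(v)$ has order type~$\om^\g$.
\end{coro}

\begin{proof}
Left multiplication preserves the ordering, and a nonempty final segment of~$\om^\g$ has type~$\om^\g$. So it suffices to prove that $T_\g$ has type~$\om^\g$, which we do by induction. We have $T_0 = \{1\}$. The set $T_{\g+1}$ is the concatenation of the intervals $F_\g(s_\g^e)$ for $e = 0, 1, 2, \dots$. These are nonempty by~\eqref{E:Zigzag}, hence of type~$\om^\g$, so $T_{\g+1}$ has type~$\om^{\g+1}$. For a limit ordinal~$\g$, the set $T_\g$ is the union of its initial segments~$T_\beta$ with $\beta < \g$.
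\end{proof}

\begin{lemm} \label{L:Mono}
Assume that $s_\g$ does not divide~$u$, and that $u s_\g^e$ is $\g$-viable. Then $u s_\g^{e+1}$ is $\g$-viable.
\end{lemm}

\begin{proof}
By Lemma~\ref{L:Initial} and Proposition~\ref{P:Final}, for $N$ large and $Z = Z_{\g,N}$, the braid $u s_\g^e Z$ lies in $F_\g(u s_\g^e)$, hence in $F_{\g+1}(u)$. Now $s_\g^{e+1}Z$ lies in~$T_{\g+1}$ and is greater than~$s_\g^e Z$. So, by Proposition~\ref{P:Final} again, $x = u s_\g^{e+1} Z$ lies in $F_{\g+1}(u)$. Thus we have $x^{(\g)} = u s_\g^f$ for some~$f$. Lemma~\ref{L:Crit}$(ii)$ gives $(s_\g^{e+1}Z)^{(\g)} = s_\g^f$, and \eqref{E:Zigzag} gives $f = e+1$.
\end{proof}

\section{Recognizing viable braids}
\label{S:Test}

A braid~$v$ is $\g$-viable if and only if $vZ_{\g,N}$ lies in~$F_\g(v)$ for large~$N$. We shall show that $N = 1$ is enough.

\subsection{Moving a divisor to the left}

If the lcm of $w$ and~$\s_j$ is $w'\s_j$, then $w$ divides~$P\s_j$ if and only if $w'$ divides~$P$. We need two instances of this observation.

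For $k \le c$, let $\rho_{k,c}$ denote the \emph{run} $\s_k\s_{k+1}\cdots\s_c$.

\begin{lemm} \label{L:Run}
Assume $j < c$. Then $\rho_{k,c}$ divides~$P\s_j$ if and only if $\rho_{k',c}$ divides~$P$, where $k' = k-1$ if $j = k-1$, and $k' = k$ otherwise.
\end{lemm}

\begin{proof}
We have $\rho_{k,c}\s_j = \s_j\rho_{k,c}$ for $j < k-1$, and $\rho_{k,c}\s_j = \s_{j+1}\rho_{k,c}$ for $k \le j < c$. As $\s_j$ does not divide~$\rho_{k,c}$, this common multiple is the lcm. For $j = k-1$, the letter~$\s_j$ commutes with $\s_{k+1}\cdots\s_c$. So the lcm is $\s_k\s_{k-1}\s_k \cdot \s_{k+1}\cdots\s_c$, which equals $\rho_{k-1,c}\,\s_{k-1}$.
\end{proof}

Applying~$\phi_n$ gives the mirror statement for decreasing runs $\s_k\s_{k-1}\cdots\s_c$ and $j > c$.

Recall that a positive braid is \emph{simple} if any two of its strands cross at most once. Runs are simple.

\begin{lemm} \label{L:Power}
For every simple braid~$w$ and every~$j$, there is a simple braid~$w'$ such that, for all~$P$ and all $e \ge 2$, the braid $w$ divides~$P\s_j^e$ if and only if $w'$ divides~$P$.
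\end{lemm}

\begin{proof}
If $\s_j$ divides~$w$, we cancel it once, and it does not divide the quotient. So it suffices to prove the statement for all $e \ge 1$ when $\s_j$ does not divide~$w$.

Label the strands of a simple braid by their final positions, and consider the set of pairs $k < l$ that cross. This relation and its complement are transitive. Divisibility corresponds to inclusion, and the lcm corresponds to the transitive closure of the union~\cite[Chapter~9]{Eps}. Let $X_0$ be the set attached to~$w$. Let $X$ be the transitive closure of $X_0 \cup \{(j, j+1)\}$, which is attached to the lcm~$w'\s_j$.

Let $k < j$. If $(k, j)$ lies in~$X$, so does $(k, j+1)$. Conversely, consider a chain from $k$ to~$j+1$ in $X_0 \cup \{(j, j+1)\}$. Its last step is either $(j, j+1)$ or a pair $(l, j+1) \in X_0$ with $l < j$. In the second case $(l, j)$ lies in~$X_0$, because $(j, j+1)$ does not. In both cases $(k, j)$ lies in~$X$. The case $k > j+1$ is symmetric.

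Thus the strands $j$ and~$j+1$ of the lcm cross the same other strands. They therefore start at adjacent positions, and $w'\s_j = \s_{j'}w'$ holds for some~$j'$. It follows that $w'\s_j$ is also the lcm of $w'$ and~$\s_j$. So $w$ divides~$P\s_j$ if and only if $w'$ divides~$P$, and the same is true with $w'$ in place of~$w$. Induction on~$e$ completes the proof.
\end{proof}

\subsection{The test}

\begin{prop} \label{P:Test}
A positive braid~$v$ is $\g$-viable if and only if, for $0 \le q < m$, the braid $v z_{1,1} \cdots z_{q,1}$ has no descent in~$J_{q+1}$. Equivalently, $v$ is $\g$-viable if and only if $(vZ_\g)^{(\g)} = v$ holds.
\end{prop}

\begin{proof}
Put $P_{q,N} = v z_{1,N} \cdots z_{q,N}$. By Lemma~\ref{L:Crit}$(i)$, the two stated conditions are equivalent and imply viability.

Conversely, assume that $v$ is $\g$-viable. By Lemma~\ref{L:Initial} and Proposition~\ref{P:Final}, there is~$N$ such that $vZ_{\g,N}$ lies in~$F_\g(v)$. By Lemma~\ref{L:Crit}$(ii)$, the factors removed from it in the successive blocks are the same as those removed from~$Z_{\g,N}$, namely the~$z_{q,N}$. So no $P_{q,N}$ has a descent in~$J_{q+1}$. We prove the same for~$P_{q,1}$ by induction on~$q$. The case $q = 0$ does not involve~$N$.

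Let $q \ge 1$ and $c \in J_{q+1}$. The sizes of the alphabets are nondecreasing, so the singletons among $J_1, \dots, J_q$ are $J_1, \dots, J_h$ for some $h \le q$. By~\eqref{E:Blocks}, consecutive alphabets among $J_{h+1}, \dots, J_q$ overlap. We distinguish two cases.

\emph{Case 1: $c$ lies in~$J_p$ for some~$p$ with $h < p \le q$.} Choose $p$ maximal. By the induction hypothesis and Lemma~\ref{L:Tail}, every divisor of~$P_{p,1}$ that lies in~$M_{J_p}$ is a suffix of~$z_{p,1}$.

If $p = q$, then $c \ne t_q$ by~\eqref{E:Blocks}, so $c$ is not a descent of~$P_{q,1}$.

If $p < q$, then $c \notin J_{p+1}$, which forces $c = t_p$. The interval $J_{p+1} \cup \dots \cup J_q$ lies on one side of~$c$, say below~$c$. Then $c-1$ belongs to both $J_p$ and~$J_{p+1}$. By Lemma~\ref{L:Run}, if $\s_c$ divides~$P_{q,1}$, then a run~$\rho_{k,c}$ divides~$P_{p,1}$, and $k < c$ holds because $\s_{c-1}$ occurs in~$z_{p+1,1}$. Then $\s_{c-1}\s_c$ is a suffix of~$z_{p,1}$. This is impossible, since $z_{p,1}$ ends with~$\s_c^2$.

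\emph{Case 2: $c$ lies outside $J_{h+1} \cup \dots \cup J_q$.} By symmetry, assume that this set, which may be empty, lies below~$c$. We move $\s_c$ to the left through $z_{q,N}, \dots, z_{h+1,N}$ using Lemma~\ref{L:Run}. Suppose that the current run is~$\rho_{k,c}$ and the next alphabet is $J_p = \{a, \dots, b\}$. If $a < k \le b+1$, the run becomes~$\rho_{a,c}$, because $z_{p,N}$ contains $\s_a, \s_{a+1}, \dots, \s_b$ in this order. Otherwise the run does not change. So the final run does not depend on~$N$.

It remains to cross $z_{h,N}, \dots, z_{1,N}$, which are powers of generators with exponent at least~$2$. By Lemma~\ref{L:Power}, we obtain a simple braid~$w$, independent of~$N$, such that $\s_c$ divides~$P_{q,N}$ if and only if $w$ divides~$v$. Hence $c$ is not a descent of~$P_{q,1}$.
\end{proof}

\subsection{The formula}

\begin{prop} \label{P:Main}
Let $x$ be a positive braid. For each address~$\g$, let $m_\g(x)$ be the least~$e$ such that $x^{(\g+1)}s_\g^e$ passes the test of Proposition~\ref{P:Test} at~$\g$. Then $m_\g(x) \le \min(2, e_\g(x))$ holds, and the Cantor normal form of the rank of~$x$ is
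\begin{equation} \label{E:Main}
\rk(x) = \sum_\g \om^\g \cdot \bigl(e_\g(x) - m_\g(x)\bigr),
\end{equation}
where the addresses are taken in decreasing order.
\end{prop}

\begin{proof}
Put $u = x^{(\g+1)}$. The braid $u s_\g^{e_\g(x)} = x^{(\g)}$ is $\g$-viable, so $m_\g(x) \le e_\g(x)$. Next, $u$ is $(\g+1)$-viable and we have $Z_{\g+1} = s_\g^2 Z_\g$. The test for~$u$ at~$\g+1$ therefore includes the test for~$u s_\g^2$ at~$\g$, which gives $m_\g(x) \le 2$.

By Lemma~\ref{L:Lex}, a positive braid smaller than~$x$ agrees with~$x$ above some address~$\g$ and has an exponent $e < e_\g(x)$ at~$\g$. The braids corresponding to a given pair $(\g, e)$ form the interval $F_\g(x^{(\g+1)}s_\g^e)$. These intervals follow one another by decreasing~$\g$ and, for fixed~$\g$, by increasing~$e$. By Lemma~\ref{L:Mono}, such an interval is nonempty exactly for $e \ge m_\g(x)$. By Corollary~\ref{C:Type}, it then has type~$\om^\g$. Adding these types gives~\eqref{E:Main}.
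\end{proof}

\subsection{Three and four strands}

The proof of Proposition~\ref{P:Test} shows that viability at~$\g$ means having no divisor in a finite list of simple braids. For $\g < \om^2$, the lists are given in Table~\ref{T:Four}.

\begin{table}[htb]
$$\begin{array}{c|l|l|l}
 & \text{for all } p & \text{in addition, for } p \ge 1 & \text{in addition, for } p \ge 2\\
\hline
k = 0 & & \s_2,\ \s_3 & \s_3\s_2\s_1\\
k = 1 & \s_1 & \s_3,\ \s_1\s_2 & \\
k = 2 & \s_2,\ \s_2\s_1 & \s_2\s_3 & \\
k \ge 3 & s_{\g-1},\ s_{\g-1}s_\g & \s_1\s_2\s_3 &
\end{array}$$
\caption{Forbidden divisors at $\g = \om \cdot p + k$ for $p$ even. For $p$ odd, exchange $\s_1$ and~$\s_3$.}
\label{T:Four}
\end{table}

To derive the table, take $p$ even. The alphabets of~$\g$ are $k$ singletons $\dots, \{2\}, \{1\}$, followed by $p$ alphabets $\{2,3\}, \{1,2\}, \dots$. Moving $\s_2$ through~$\s_1^2$ gives~$\s_1\s_2$, moving this through~$\s_2^2$ gives~$\s_2\s_1$, and so on alternately. Moving $\s_3$ through the singletons gives $\s_3$, then~$\s_2\s_3$, then $\s_1\s_2\s_3$ from there on. Finally, moving $\s_1$ through the zigzag on $\{2,3\}$ gives $\s_3\s_2\s_1$. This last condition is redundant for $k \ge 1$: if $\s_2\s_1$ divides~$P\s_1^2$, then so does~$\s_2$.

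\begin{exam}
On three strands we have $p = 0$. Below the highest nonzero exponent, the table gives $m_0 = 0$, $m_1 = 1$, and $m_k = 2$ for $k \ge 2$. So \eqref{E:Main} reduces to the formula of~\cite{D08}.
\end{exam}

\begin{exam}
The full twist on four strands has the normal form
$$\Delta_4^2 = \s_3 \cdot \s_2\s_1^2 \cdot \s_2\s_3 \cdot \s_2\s_1^2\s_2\s_1^2,$$
and the table gives
$$\begin{array}{c|ccccccccc}
\g & \om \cdot 3 & \om \cdot 2 + 1 & \om \cdot 2 & \om + 1 & \om & 3 & 2 & 1 & 0\\
\hline
e_\g & 1 & 1 & 2 & 1 & 1 & 1 & 2 & 1 & 2\\
m_\g & 0 & 1 & 2 & 1 & 1 & 0 & 2 & 1 & 0
\end{array}$$
Hence $\rk(\Delta_4^2) = \om^{\om \cdot 3} + \om^3 + 2$.

For $x = \s_3 \cdot \s_2^2\s_1^2 \cdot \s_2\s_3$, the correction at $\om \cdot 2$ is~$1$ rather than~$2$, because $\s_3\s_2\s_1$ does not divide $\s_3\s_2^2\s_1$. We find $\rk(x) = \om^{\om \cdot 3} + \om^{\om \cdot 2 + 1} + \om^{\om \cdot 2}$. So, from four strands on, the corrections depend on the values of the preceding exponents.
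\end{exam}

\section{Complexity}
\label{S:Comp}

An address below~$\om^{n-2}$ is represented by its $n-2$ coefficients. An ordinal $\alpha = \sum \om^\g \cdot c_\g$ is represented by the list of pairs $(\g, c_\g)$ with $c_\g > 0$. Its \emph{size} is $\|\alpha\| = \sum c_\g (1 + |\g|)$, that is, coefficients are counted in unary.

\subsection{From braids to ordinals}

\begin{prop} \label{P:Time}
The rank of a braid given by a positive $n$-strand word of length~$\ell$ can be computed in time polynomial in $n$ and~$\ell$.
\end{prop}

\begin{proof}
We compute the splitting of~$x$, then the splittings of its nontrivial entries, and so on. There are $n-2$ levels, and the total length of the entries at each level is~$\ell$. So this takes polynomially many divisions by a generator. It yields the addresses with $e_\g(x) > 0$, which are at most~$\ell$ in number, together with the corresponding remainders.

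Each coefficient of such an address is at most~$\ell$, since it is smaller than the number of entries of a splitting. Hence we have $|\g| \le n\ell$. Every $z_{q,1}$ has length at most~$6n$. So the test of Proposition~\ref{P:Test} consists of at most $n^2\ell$ divisibility checks on words of length $O(n^2\ell)$. Applying it for $e = 0$ and $e = 1$ determines~$m_\g(x)$, and \eqref{E:Main} gives the rank.
\end{proof}

\subsection{From ordinals to braids}

Formula~\eqref{E:Main} can be inverted from the top down: we have $e_\g = c_\g + m_\g$, and $m_\g$ depends only on the exponents above~$\g$. The remaining point is to locate the addresses where $m_\g$ is positive.

\begin{lemm} \label{L:Forced}
Assume that $x \in B_n^+$ has rank $\sum \om^\g \cdot c_\g$, and that $m_\delta(x) > 0$ holds. Then $\delta$ lies in one of the blocks of an address~$\g$ with $c_\g > 0$. Moreover, if this block is an $a$-block, the coefficients of $\om^0, \dots, \om^{a-1}$ in~$\delta$ are at most~$6n$.
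\end{lemm}

\begin{proof}
The trivial braid is viable at every address. So $x^{(\delta+1)} \ne 1$, and the highest address with a nonzero exponent lies above~$\delta$ and has zero correction. We can therefore define $\g$ as the least address above~$\delta$ with $c_\g > 0$. Then $\delta$ lies in one of the blocks of~$\g$, say an $a$-block.

Fix $b$ with $1 \le b \le a$. Let $K$ be the $b$-block that contains~$\delta$, let $\lambda \le \g$ be its upper end, and put $v = x^{(\lambda)}$. Let $\beta$ be the greatest address in $[\delta, \lambda)$ with $m_\beta(x) > 0$. Strictly between $\beta$ and~$\lambda$, both the coefficients of the rank and the corrections vanish. So we have $x^{(\beta+1)} = v$, and $v$ is not $\beta$-viable.

By Proposition~\ref{P:Test}, the braid $vZ_\lambda$ has remainder~$v$ at~$\lambda$. It must therefore have a nonzero exponent at some address $\beta' \in [\beta, \lambda)$. Now $K$ is the highest block of~$\lambda$, so the part of~$vZ_\lambda$ removed in~$K$ is the first factor~$z_{1,1}$ of~$Z_\lambda$, of length at most~$6n$. Hence the coefficient of~$\om^{b-1}$ in~$\beta'$ is at most~$6n$. As $\delta \le \beta'$ holds and both lie in~$K$, the same bound applies to~$\delta$.
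\end{proof}

\begin{prop} \label{P:Inverse}
Fix $n \ge 2$. For $\alpha < \om^{\om^{n-2}}$, the positive braid of rank~$\alpha$ has length $O(\|\alpha\|)$, and its normal form can be computed in time polynomial in~$\|\alpha\|$.
\end{prop}

\begin{proof}
This braid lies in $T_{\om^{n-2}} = B_n^+$ by Corollary~\ref{C:Type}. Let $D$ consist of the addresses with $c_\g > 0$ and of the addresses~$\delta$ allowed by Lemma~\ref{L:Forced}. The set~$D$ can be listed from~$\alpha$, and it has at most $(6n+1)^{n-2}\|\alpha\|$ elements. Each $\delta \in D$ satisfies $|\delta| \le \|\alpha\| + 6n^2$.

The exponents vanish outside~$D$. On~$D$, we determine them in decreasing order from $e_\delta = c_\delta + m_\delta$, applying Proposition~\ref{P:Test} to the part of the braid already constructed. Since $m_\delta \le 2$, the resulting word has length at most $\|\alpha\| + 2\,\#D$. So all tests involve words of length $O(\|\alpha\|)$.
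\end{proof}

\begin{rema}
The constant in Proposition~\ref{P:Inverse} grows exponentially with~$n$. We do not know whether the inverse of the rank function can be computed in time polynomial in~$n$ as well.
\end{rema}

\end{document}
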